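# Quantum Hopfield Model with Polynomially Many Memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ordering transition of the transverse field Hopfield model with $N$ qubits and $p$ random binary patterns. Its critical exponents were previously obtained, by a mean-field argument, for $p<\log_2N$. We prove that they hold for all $p=o(N^{1/3})$ and find the scaling limit. In a window of width $N^{-2/3}$ around an explicit sample-dependent field, the low-energy spectrum converges to that of a single quartic oscillator. Above the window we determine the asymptotic gap, including its prefactor. A linear schedule crosses the transition adiabatically on the time scale $T\sim N$, with a success probability given by the driven oscillator.

## I. INTRODUCTION

The Hopfield network [1] stores $p$ patterns of $N$ bits in the couplings of an Ising model. Adding a transverse field gives

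$$H(\Gamma)=-\frac12\sum_{i\ne j}J_{ij}\sigma^z_i\sigma^z_j-\Gamma\sum_i\sigma^x_i,\qquad J_{ij}=\frac1N\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu ,\tag{1}$$

where the $\xi_i^\mu=\pm1$ are independent and unbiased. The phase diagram has been computed with replicas [2,3], and the free energy is known rigorously at vanishing load [4]. Quantum annealing [5] depends on finer information, namely the level spacings near the transition, which vanish as $N\to\infty$.

For $p=1$, Eq. (1) is the Lipkin-Meshkov-Glick (LMG) model. Its gap closes as $(\Gamma-\Gamma_c)^a$ with $a=1/2$, and scales at criticality as $N^{-b}$ with $b=1/3$ [6–8]. Its ramp dynamics are analyzed in Ref. [9], and rigorous spectral results for permutation-symmetric models are given in Ref. [10]. Knysh [11] and Koh [12] studied gaps for a fixed number of patterns with path integrals. In the classical model, critical fluctuations for growing $p$ were obtained by Gentz and Löwe [13] under the condition $p^{15}/N\to0$, and were studied further by Talagrand [14].

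The closest work is that of Xie and Kamenev [15]. They grouped the qubits into $2^{p-1}$ large spins, applied the Holstein-Primakoff expansion, and decoupled the resulting modes in mean field. This gave $a=1/2$, $b=1/3$ and an annealing time $T\sim N$ for $p<\log_2N$. They left open whether the number of patterns for which $b=1/3$ survives is logarithmic or algebraic in $N$.

Here we prove that it is at least algebraic. Once $p\gg\log N$, no two qubits typically carry the same pattern bits, so there are no large spins to expand. We use instead an exact representation of Eq. (1) in terms of $p$ continuous coordinates. It determines the low-lying levels to accuracy $o(N^{-1/3})$ in the full $2^N$-dimensional Hilbert space.

Section II states the results and relates the annealing time to the spectrum. Section III introduces the representation for one pattern, and Section IV treats $p=o(N^{1/3})$. Section V discusses what remains open. The supporting estimates are proved in the appendices.

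## II. THE ANNEALING PROBLEM

Let $Q_{\mu\nu}=N^{-1}\sum_i\xi_i^\mu\xi_i^\nu$ be the overlap matrix. Denote its eigenvalues by $\lambda_1\ge\dots\ge\lambda_p$ and its orthonormal eigenvectors by $v_k$, and put $d_k=\lambda_1-\lambda_k$. The critical field is

$$\Gamma_c=\lambda_1-m,\qquad m=\frac{3}{2N}\sum_{k\ge2}d_k^{-1/2}.\tag{2}$$

For $y\in\mathbb R^p$ define $q(y)=3|y|^4-2\|y\|_4^4$, where $\|y\|_4^4=\sum_\mu(y^\mu)^4$. Note that $q(y)\ge|y|^4$. The limiting Hamiltonian is

$$h(s)=-\partial_x^2+sx^2+\frac g2x^4,\qquad g=q(v_1)\in[1,3].\tag{3}$$

Write $e_0(s)<e_1(s)<\dots$ for its levels and $E_0\le E_1\le\dots$ for those of $H$. Throughout, $1\le p=o(N^{1/3})$, the initial field $\Gamma_0>1$ is fixed, and limits are in probability over the patterns.

**Theorem 1.** For each fixed $n$, uniformly for bounded $s$, at $\Gamma=\Gamma_c+sN^{-2/3}$,

$$E_n-E_0=N^{-1/3}\,[e_n(s)-e_0(s)+o(1)].\tag{4}$$

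The $n$th level has parity $(-1)^n$ under $\prod_i\sigma_i^x$.

**Theorem 2.** Let $L_N\to\infty$. Uniformly for $\Gamma_c+L_NN^{-2/3}\le\Gamma\le\Gamma_0$,

$$E_1-E_0=(1+o(1))\,2\sqrt{\Gamma(\Gamma-\Gamma_c)} .\tag{5}$$

**Theorem 3.** Start in the ground state at $\Gamma_0$ and follow $\Gamma(t)=\Gamma_0-t/T$ down to $\Gamma_c+s_fN^{-2/3}$, with any fixed real $s_f$. Let $P_N$ be the final ground-state probability.

1. With probability tending to one, $1-P_N\le\mathrm{const}\,(N/T)^2$ for all $T$. The constant depends only on $\Gamma_0$ and $s_f$.
2. If $T=\tau N$ with $\tau$ fixed, then $P_N-P(\tau)\to0$. Here $P(\tau)$ is the ground-state probability at $s_f$ for $i\partial_t\psi=h(s)\psi$ with $\dot s=-1/\tau$, started in the ground state at $s\to+\infty$.
3. $P(\tau)\to0$ as $\tau\to0$.

Thus $a=1/2$ and $b=1/3$. The latter exponent applies in particular to the even gap $E_2-E_0$, which is the one relevant to annealing.

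The shift $m$ has the form of the mean-field correction proposed in Ref. [15]. Appendix A shows that it is of order $(p/N)^{3/4}$ for $p\ge2$, so it exceeds the width of the window when $p\gg N^{1/9}$. In that regime the gap at the bare threshold $\lambda_1$ is of order $(p/N)^{3/8}$, by Theorem 2.

The coupling $g$ differs from the value $1$ used in Ref. [15]. The reason is that the anisotropy of $q$ is aligned with the patterns, not with the $v_k$. As a check, $p=2$ gives $g=2$, in agreement with the exact splitting of that model into two LMG models of about $N/2$ spins each.

To obtain the annealing time, suppose that the gap is at least $\Delta(\Gamma)$ and that, for some step $\rho(\Gamma)$,

$$2E_0(\Gamma)-E_0(\Gamma+\rho)-E_0(\Gamma-\rho)\lesssim\Delta .\tag{6}$$

Appendix D shows that the evolved state then differs from the ground state, in norm and up to a phase, by at most a constant times

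$$\frac1T\left[\sum_{\rm endpoints}\frac1{\Delta\rho}+\int\frac{d\Gamma}{\Delta\rho^2}\right].\tag{7}$$

Put $u=N^{2/3}(\Gamma-\Gamma_c)$. Section IV establishes Eq. (6) with $\Delta\asymp N^{-1/3}u^{1/2}$ and $\rho=N^{-2/3}u^{1/3}$ for $u$ above a constant $u_0$. The error accumulated from $\Gamma_0$ down to such a $u$ is therefore

$$O\big(u^{-1/6}N/T\big).\tag{8}$$

For $s_f\le u\le u_0$ one has $\Delta\asymp N^{-1/3}$ and $\rho=N^{-2/3}$, which adds $O(N/T)$. This gives part 1 of Theorem 3. Parts 2 and 3 are proved in Appendix D.

## III. $p=1$ CASE

It is instructive to begin with one pattern, taken to be ferromagnetic. Let $z=N^{-1/2}\sum_i\sigma_i^z$. For $0<K<1$, attach a coordinate $y$ to the spins through the isometry

$$(W\Psi)(y,\sigma)=\Psi(\sigma)\,(2\pi K)^{-1/4}e^{-(y-Kz)^2/4K}.\tag{9}$$

This is a wave-function version of the Hubbard-Stratonovich decomposition used for classical spins, for example in Ref. [16]. Gaussian integration gives

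$$W^\dagger\sigma_i^xW=e^{-K/2N}\sigma^x_i,\qquad W^\dagger yzW=Kz^2,\qquad W^\dagger y^2W=K^2z^2+K.\tag{10}$$

Next, let $\chi(\eta)$ be the ground state of $-\sigma^x-\eta\sigma^z$, and let $n=1-|\chi\rangle\langle\chi|$. Then

$$1-\sigma^x=\eta\sigma^z-\frac{\eta^2}2+w(\eta)+2\sqrt{1+\eta^2}\;n,\qquad w(\eta)=1+\frac{\eta^2}2-\sqrt{1+\eta^2}.\tag{11}$$

Apply this to every spin with $\eta=y/\sqrt N$, and put $\Gamma'=\Gamma e^{K/2N}$. Up to a constant, $H$ is exactly

$$W^\dagger\Big[2\Gamma'\sum_i\sqrt{1+\eta^2}\,n_i+\Gamma'Nw(\eta)+\frac{\Gamma'K(2-K)-1}{2K^2}\,y^2\Big]W.$$

For $K$ and $\Gamma$ close to one, the last two terms approximate the LMG potential $y^4/8N+(\Gamma-1)y^2/2$. The first term is nonnegative, and we will see that it controls the kinetic energy of $y$. No permutation symmetry was needed, so the construction extends to many patterns.

## IV. $p=o(N^{1/3})$ CASE

Set $\varepsilon=N^{-1/3}$, $\alpha=p/N=o(\varepsilon^2)$ and $S=\sum_{k\ge2}1/d_k$. Define

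$$U_{ik}=\frac{\sum_\mu\xi_i^\mu v_k^\mu}{\sqrt{N\lambda_k}},\qquad z_k=\sum_iU_{ik}\sigma^z_i .$$

The columns of $U$ are orthonormal, and $H=p/2-\frac12\sum_k\lambda_kz_k^2-\Gamma\sum_i\sigma_i^x$. We identify coordinates $(y_k)$ with the vector $y=\sum_ky_kv_k$, write $y_\perp$ for its part with $k\ge2$, and put $\eta=Uy$.

Appendix A shows that, with probability tending to one and uniformly in $y$,

$$\begin{gathered}\max_k|\lambda_k-1|=o(\varepsilon),\qquad S=o(\varepsilon^{-2}),\\ \sum_i\eta_i^4=\frac{q(y)+o(\varepsilon)|y|^4}N,\qquad\sum_i\eta_i^6\lesssim\frac{|y|^6}{N^2}.\end{gathered}\tag{12}$$

In particular $m\lesssim\sqrt{pS}/N=o(N^{-1/2})$ and $\sum_kU_{ik}^2\le2\alpha$. The rest of the argument is deterministic.

Choose a reference detuning $\delta\in[\varepsilon^2,\Gamma_0]$. Put $\bar\Gamma=\Gamma_c+\delta$, $u=\delta/\varepsilon^2$ and $\rho=\varepsilon^2u^{1/3}$, so that $\rho\le\varepsilon\sqrt\delta\le\delta$. We consider fields $\Gamma=\bar\Gamma+\beta$ with $|\beta|\le L\rho$ and $L$ fixed. All estimates are uniform in $\delta$, $\beta$ and the state. Define

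$$\omega_k=\sqrt{(\delta+d_k)/\bar\Gamma},\qquad K_k=1-\omega_k,\qquad C_k=K_k/\omega_k,\qquad R^2=\sum_{k\ge2}C_k .$$

The $K_k$ are bounded away from zero. Since the $d_k$ increase with $k$,

$$C_k^2\lesssim\frac1{\delta+d_k},\qquad\frac1{d_k}\le\frac S{k-1}\quad(k\ge2),\qquad R^2\lesssim\sqrt{pS}=o(N^{1/2}).\tag{13}$$

Let $W$ attach the factor (9) for each mode, with parameters $K_k$ and $z_k$. The first identity in Eq. (10) becomes $W^\dagger\sigma_i^xW=e^{-\kappa_i/2}\sigma_i^x$, where

$$\kappa_i=\sum_kK_kU_{ik}^2=\alpha K_1+o(N^{-5/6}).$$

Here we used $\sum_k\lambda_kU_{ik}^2=\alpha$ and $K_k/\lambda_k=K_1+o(N^{-1/6})$.

Put $\Gamma_i=\Gamma e^{\kappa_i/2}$ and $\Gamma'=\Gamma e^{\alpha K_1/2}$. Applying Eq. (11) to spin $i$ with field $\eta_i$ gives the exact identity

$$H-E_*=W^\dagger\Big[2\Gamma'\sum_i\sqrt{1+\eta_i^2}\,n_i+\mathcal V(y)+\mathcal R\Big]W,\tag{14}$$

where $\mathcal R=\sum_i(\Gamma_i-\Gamma')(1-\sigma_i^x)$ and

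$$\mathcal V=\Gamma'\sum_iw(\eta_i)+\frac12\sum_kA_ky_k^2+c_0,\qquad A_k=-\frac m{K_k^2}+(\Gamma'-\bar\Gamma)\frac{1+\omega_k}{K_k}.\tag{15}$$

With $M_k=A_k+3\Gamma'R^2/2N$, the constants are chosen as

$$c_0=\frac{3\Gamma'R^4}{8N}-\frac12\sum_{k\ge2}M_kC_k,\qquad E_*=\frac p2-\sum_i\Gamma_i-\sum_k\Big(\Gamma'-\frac{\lambda_k}{2K_k}\Big)-c_0 .$$

At fixed $\delta$, the energy $E_*$ is affine in $\Gamma$.

Let $\mathcal N=\sum_in_i$. The single-spin inequality $1-\sigma_i^x\le\eta_i^2+4n_i$ gives

$$\pm\mathcal R\le o(N^{-5/6})\,(|y|^2+\mathcal N).\tag{16}$$

Since $w(\eta)=\eta^4/8+O(\eta^6)$ for all $\eta$, Eq. (12) yields

$$\begin{aligned}\mathcal V&=\mathcal V_4+O(|y|^6/N^2)+o(\varepsilon)|y|^4/N,\\ \mathcal V_4&=\frac{\Gamma'}{8N}\Big[3(|y|^2-R^2)^2-2\|y\|_4^4\Big]+\frac{M_1}2y_1^2+\frac12\sum_{k\ge2}M_k(y_k^2-C_k).\end{aligned}\tag{17}$$

The definition of $m$ makes the masses $M_k$ small. Indeed, $0\le d^{-1/2}-(\delta+d)^{-1/2}\le\sqrt\delta/d$ implies

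$$\frac{3\Gamma'R^2}{2N}=m+O\big(\sqrt\delta\,S/N+\sqrt\delta\,m+\alpha\big).$$

Also $m/K_k^2=m+O(m\sqrt\delta+m\sqrt{d_k})$ and $\Gamma'-\bar\Gamma=\beta+O(\alpha)$. Each of these errors is $o(\varepsilon\sqrt\delta)$, so

$$M_k=\beta\,\frac{1+\omega_k}{K_k}+o(\varepsilon\sqrt\delta)=O(\varepsilon\sqrt\delta).\tag{18}$$

Together with $R^2\lesssim p/\sqrt\delta$ and Eq. (13), this gives $c_0=o(1)$.

We now bound Eq. (14) from both sides. Let $\gamma$ be the centered Gaussian density with variances $C_k$. For functions of $y$, let $\|\cdot\|$ be the norm of $L^2(\gamma)$ and $\mathcal E(f)=\int|\nabla f|^2\gamma$. Take a smooth radial cutoff $0\le\zeta\le1$ that equals one for $|y|\le r$ and zero for $|y|\ge2r$, with

$$r^2=N^{1/2}u^{1/6},\qquad|\nabla\zeta|\lesssim1/r .$$

For a normalized state $\Psi$, put $\Phi=W\Psi$ and $\chi_y=\bigotimes_i\chi(\eta_i)$, and define

$$f=\zeta\,\langle\chi_y|\Phi(y)\rangle/\sqrt\gamma,\qquad F=\zeta\,|\Phi(y)|/\sqrt\gamma .$$

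Then $f$ is linear in $\Psi$ and $|f|\le F$. Write $\langle\mathcal N\rangle$ for the expectation in $\Phi$, and $\mathbb E$ for integration against $F^2\gamma$, whose total mass is $\|F\|^2\le1$.

**Lemma 1** (Appendix B). One has

$$\begin{gathered}\|F\|^2-\|f\|^2\le\langle\mathcal N\rangle,\qquad\mathcal E(f),\,\mathcal E(F)\le(1+o(1))\langle\mathcal N\rangle+o(\sqrt\delta),\\ \mathbb E\,y_1^2\lesssim C_1+C_1^2\,\mathcal E(F).\end{gathered}\tag{19}$$

There is also a random vector $\hat y$, defined jointly with $y$, with $\hat y_1=y_1$ and $\mathbb E|\hat y_\perp|^2\lesssim\sqrt S+S\mathcal E(F)$. For a constant $c>0$ it satisfies

$$\begin{aligned}\langle H\rangle-E_*\ge{}&(2\Gamma-o(1))\langle\mathcal N\rangle+\frac{\Gamma-o(1)}{8N}\,\mathbb E\,q(\hat y)+\frac{M_1}2\,\mathbb E\,y_1^2\\&+c\,u^{1/3}(1-\|F\|^2)-o(\sqrt\delta).\end{aligned}\tag{20}$$

**Lemma 2** (Appendix C). Let $\Psi_\theta(\sigma)\propto\exp(\sum_kK_kz_k^2/4+\theta z_1/2)$, with one common prefactor that normalizes $\Psi_0$. For real $\theta,\theta'=O(\delta^{1/4})$ with mean $\bar\theta$,

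$$\begin{aligned}\langle\Psi_\theta|\Psi_{\theta'}\rangle&=(1+o(1))\,e^{\bar\theta^2/2\omega_1},\\ \frac{\langle\Psi_\theta|H-E_*|\Psi_{\theta'}\rangle}{\langle\Psi_\theta|\Psi_{\theta'}\rangle}&=\frac{\Gamma\theta\theta'}2+\Big\langle\frac{M_1}2y_1^2+\frac{\Gamma g}{8N}y_1^4\Big\rangle_{\bar\theta}+o(\sqrt\delta).\end{aligned}\tag{21}$$

The last average is over a Gaussian $y_1$ with mean $C_1\bar\theta$ and variance $C_1$.

*Proof of Theorem 2.* By Eqs. (18) and (19),

$$|M_1|\,\mathbb E\,y_1^2\lesssim(u^{-2/3}+o(1))\,(\sqrt\delta+\mathcal E(F)).$$

For $u\ge u_0$ with $u_0$ large, the term with $\mathcal E(F)$ is absorbed by $\langle\mathcal N\rangle$ in Eq. (20). The two lemmas then give

$$|E_0-E_*|\lesssim(u^{-2/3}+o(1))\sqrt\delta .\tag{22}$$

Now take $\beta=0$ and $u\to\infty$. The span of the two lowest eigenstates contains a normalized $\Psi$ with $\int f\gamma=0$. The Gaussian Poincaré inequality gives $\|f\|^2\le C_1\mathcal E(f)$. Since $1+C_1=1/\omega_1$, Eq. (19) implies

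$$\langle\mathcal N\rangle\ge(1-o(1))\,\omega_1\|F\|^2-o(\sqrt\delta).$$

Moreover $u^{1/3}\gg\omega_1$, so Eq. (20) yields $E_1-E_*\ge(1-o(1))\,2\Gamma\omega_1$.

For the opposite bound, the ground state is even by the Perron-Frobenius theorem. Take $\theta^2=t\omega_1$ with $t>0$ fixed. By Eq. (21), the odd state $\Psi_\theta-\Psi_{-\theta}$ has energy

$$E_*+\frac{\Gamma\omega_1t}2\coth\frac t4+o(\sqrt\delta).$$

Letting $t\to0$ gives $E_1-E_*\le(1+o(1))\,2\Gamma\omega_1$. Finally $\Gamma\omega_1=\sqrt{\Gamma\delta}$, which proves Eq. (5). ∎

Equation (22) at $\beta=0,\pm\rho$ also proves Eq. (6) for $u\ge u_0$, because $E_*$ is affine in $\Gamma$.

*Proof of Theorem 1.* Take $\delta=\varepsilon^2$ and $\beta=(s-1)\varepsilon^2$. Set

$$y_1=\sqrt2\,N^{1/6}x,\qquad h_N(s)=(H-E_*)/\varepsilon+1 .$$

It suffices to work along subsequences on which $s$ and $g$ converge. Under $\gamma$ the variance of $x$ tends to $1/2$, and $M_1y_1^2/2=\varepsilon(s-1+o(1))x^2$.

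Since $q(\hat y)\ge y_1^4$, the quartic term in Eq. (20) dominates the quadratic one up to $O(\varepsilon)$. Hence $h_N(s)$ is bounded below uniformly in $N$. Any normalized states with $\langle h_N(s)\rangle=O(1)$ satisfy

$$\langle\mathcal N\rangle,\ \mathcal E(f),\ \mathcal E(F),\ 1-\|f\|^2=O(\varepsilon),\qquad\mathbb E\,x^4=O(1).$$

Let $\bar f$ be the $\gamma$-average of $f$ over $y_\perp$. The Poincaré inequality in these coordinates gives $\|f-\bar f\|^2\lesssim\sqrt S\,\mathcal E(f)=o(1)$. Define $\mathcal P\Psi\in L^2(\mathbb R)$ as $\bar f$ times the square root of the density of $x$ under $\gamma$. The map $\mathcal P$ is a linear contraction independent of $s$, and $\|\mathcal P\Psi\|\to1$.

The functions $\mathcal P\Psi$ have bounded $H^1$ norms and bounded fourth moments. A subsequence therefore converges in $L^2$ to a normalized $\psi$. The marginal of $x$ under $F^2\gamma$ then converges to $|\psi|^2$ in total variation. The terms of Eq. (20) behave as follows:

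- By lower semicontinuity, $\liminf2\langle\mathcal N\rangle/\varepsilon\ge\|(\partial_x+x)\psi\|^2=\langle\psi|-\partial_x^2+x^2-1|\psi\rangle$.
- By the fourth-moment bound, $\mathbb E\,x^2\to\langle\psi|x^2|\psi\rangle$.
- One has $q(\hat y)\ge gy_1^4-O(|y_1|^3|\hat y_\perp|)$ and $\mathbb E|\hat y_\perp|^2=o(N^{1/3})$. Restricting to $|x|\le\Lambda$ and then letting $\Lambda\to\infty$ gives $\liminf\mathbb E\,q(\hat y)/(8N\varepsilon)\ge\frac g2\langle\psi|x^4|\psi\rangle$.

Adding these contributions,

$$\liminf\,\langle\Psi|h_N(s)|\Psi\rangle\ge\langle\psi|h(s)|\psi\rangle .\tag{23}$$

Conversely, put $\theta=\sqrt2N^{-1/6}t$. By Eq. (21), the overlaps of the $\Psi_\theta$ and their matrix elements of $h_N(s)$ converge to those of $\pi^{-1/4}e^{-x^2/2+tx}$ with $h(s)$. The span of these functions approximates every Hermite function in the Schwartz topology, so it is a form core. The min-max principle bounds the $n$th eigenvalue of $h_N(s)$ above by $e_n(s)+o(1)$.

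Apply the compactness argument to the span of the first $n+1$ eigenstates. Their images under $\mathcal P$ have orthonormal limits, so Eq. (23) gives the matching lower bound. The $e_n(s)$ are simple, and induction on $n$ shows that $\mathcal P$ sends the $n$th eigenstate asymptotically to that of $h(s)$, up to a phase. Finally, $\mathcal P$ intertwines the global spin flip with $x\to-x$, which fixes the parity. ∎

This proof gives $E_0=E_*+O(\varepsilon)$ for bounded $s$, and hence Eq. (6) inside the window.

## V. CONCLUSIONS AND OUTLOOK

The exponents $a=1/2$ and $b=1/3$, and the time scale $T\sim N$ for crossing the ordering transition, hold for $p=o(N^{1/3})$. Only one collective mode is soft in the critical window. To leading order, the disorder enters through the two numbers $\Gamma_c$ and $g$.

Two questions remain. First, we have not shown that $N^{1/3}$ is the true limit of this behavior. It is the point at which our error terms, such as $S/N$, can reach the size of the gap. Second, our results stop at a distance $O(N^{-2/3})$ below $\Gamma_c$. Further avoided crossings can occur deeper in the ordered phase [11,12], so Theorem 3 does not bound the time needed to anneal all the way to $\Gamma=0$.

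## Appendix A: Statistics of the overlap matrix

We use Theorem 2.1 of Ref. [17]. For independent isotropic sub-Gaussian vectors $\xi_i\in\mathbb R^p$ and a fixed integer $j\ge2$, it states that

$$\sup_{|y|=1}\Big|\frac1N\sum_i(\xi_i\cdot y)^j-\overline{(\xi\cdot y)^j}\Big|$$

has mean $O(\sqrt\alpha+p^{j/2}/N)$, where the bar denotes the disorder average. This bound is $o(\varepsilon)$ for $j=2,4$ and $o(1)$ for $j=6$. For binary patterns $\overline{(\xi\cdot y)^4}=q(y)$, and $\eta_i=\xi_i\cdot Q^{-1/2}y/\sqrt N$. Markov's inequality now gives all of Eq. (12) except the bound on $S$.

To bound $S$, let $p\ge2$ and delete the last pattern. Denote the resulting quantities by $Q'$, $\lambda_k'$ and $U'$. Fix a large $\ell$. Outside an event of probability $O(\ell^{-1/4})$, one has $\|Q'-1\|\le\ell^{1/4}\sqrt\alpha$. Condition on such a $Q'$ and $U'$, and define $x_*>\lambda_1'$ by

$$\sum_k\frac1{x_*-\lambda_k'}=\ell\sqrt{Np}.$$

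Then $x_*-1\le(\ell^{1/4}+\ell^{-1})\sqrt\alpha$.

Put $B_k=\sum_iU'_{ik}\xi_i^p$. Since $|U'_{ik}|\le\sqrt{2\alpha}$, the Berry-Esseen theorem bounds the probability of $|B_k|\le\ell^{-1/4}$ by $O(\ell^{-1/4}+\sqrt\alpha)$. By Markov's inequality, outside an event of the same order, the indices with $|B_k|>\ell^{-1/4}$ carry at least half of the sum defining $x_*$. In that case

$$\frac1N\sum_k\frac{\lambda_k'B_k^2}{x_*-\lambda_k'}\ge\frac{\sqrt{\ell\alpha}}4>x_*-1 .$$

The Schur complement of $x_*-Q'$ in $x_*-Q$ is thus negative, so $\lambda_1>x_*$. Interlacing gives $\lambda_{k+1}\le\lambda_k'$, and therefore $S\le\ell\sqrt{Np}$.

Hence $S=O(\sqrt{Np})=o(N^{2/3})$ in probability. It follows that $m\lesssim\sqrt{pS}/N=O(\alpha^{3/4})$. The bound $d_k=O(\sqrt\alpha)$ gives a lower bound on $m$ of the same order.

## Appendix B: Lower bound on the energy

**Kinetic term.** The first inequality of Eq. (19) follows from $1-|\chi_y\rangle\langle\chi_y|\le\mathcal N$.

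Let $\vartheta_i=\arctan\eta_i$. For a real unit vector $\chi^\perp$ orthogonal to $\chi$, suitably signed,

$$\partial_\eta\chi=\tfrac12\cos^2\!\vartheta\;\chi^\perp,\qquad\sigma^z\chi=\sin\vartheta\,\chi+\cos\vartheta\,\chi^\perp .$$

Write $\phi=\langle\chi_y|\Phi(y)\rangle$, and let $\phi_i$ be the same amplitude with $\chi^\perp$ at site $i$. The definition of $W$ gives $2\partial_k\Phi=(z_k-y_k/K_k)\Phi$. Using $1/K_k=1+1/C_k$ and $y=U^T\eta$, we find

$$\Big(2\partial_k+\frac{y_k}{C_k}\Big)\phi=\sum_iU_{ik}\big[(\cos\vartheta_i+\cos^2\vartheta_i)\,\phi_i-(\eta_i-\sin\vartheta_i)\,\phi\big].$$

Likewise, with $\langle\cdot\rangle_y$ the expectation in the normalized spin state $\Phi(y)/|\Phi(y)|$,

$$\Big(2\partial_k+\frac{y_k}{C_k}\Big)|\Phi|=|\Phi|\sum_iU_{ik}\big[(\langle\sigma_i^z\rangle_y-\sin\vartheta_i)-(\eta_i-\sin\vartheta_i)\big].$$

The right-hand sides are controlled by

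$$\sum_i|\phi_i|^2\le|\Phi|^2\langle\mathcal N\rangle_y,\qquad|\langle\sigma^z_i\rangle_y-\sin\vartheta_i|\le2\langle n_i\rangle_y^{1/2},\qquad|\eta_i-\sin\vartheta_i|\le|\eta_i|^3/2 .$$

The middle inequality is the bound on trace distance in terms of fidelity. Since $\|U^T\|=1$, Eq. (12) and the cutoff give

$$\sqrt{\mathcal E(f)},\ \sqrt{\mathcal E(F)}\le\langle\mathcal N\rangle^{1/2}+O(r^3/N+1/r)=\langle\mathcal N\rangle^{1/2}+o(\delta^{1/4}).$$

This proves the bounds on $\mathcal E$ in Eq. (19).

**Large coordinates.** The function $w$ is convex in $\eta^2$. Hence, for $|y|\ge r$,

$$\sum_iw(\eta_i)\ge Nw(|y|/\sqrt N)\gtrsim|y|^2r^2/N .$$

Both $|A_k|\lesssim m+\rho+\alpha$ and the coefficient in Eq. (16) are $o(r^2/N)$. Since $c_0=o(1)$, the potential, including the $|y|^2$ term of Eq. (16), is at least $c\,r^4/N=c\,u^{1/3}$ in this region.

For $|y|\le2r$, the errors in Eq. (17) and the $|y|^2$ term of Eq. (16) are all $o(\sqrt\delta)$. Splitting the density $|\Phi|^2$ with weights $\zeta^2$ and $1-\zeta^2$ gives

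$$\langle H\rangle-E_*\ge(2\Gamma-o(1))\langle\mathcal N\rangle+\mathbb E\,\mathcal V_4+c\,u^{1/3}(1-\|F\|^2)-o(\sqrt\delta).\tag{B1}$$

**Coupling to a Gaussian.** One can write $y=Y+X$, where $Y$ has law $\|F\|^2\gamma$ and

$$\mathbb E\sum_kX_k^2/C_k^2\le4\,\mathcal E(F).\tag{B2}$$

This is the tensorized transportation-information inequality [18]. In one dimension it follows by combining the Gaussian inequalities $W_2^2\le2C_k\,\mathrm{Ent}$ and $\mathrm{Ent}\le2C_k\mathcal E$ [19]. In $p$ dimensions, couple each coordinate optimally given the earlier ones, and use the convexity of Fisher information.

Equation (B2) gives the last bound of Eq. (19). Together with Cauchy-Schwarz, it also gives

$$\Big|\mathbb E\sum_{k\ge2}M_k(y_k^2-C_k)\Big|\lesssim\Big(\mathcal E(F)\sum_{k\ge2}M_k^2C_k^3\Big)^{1/2}+\mathcal E(F)\max_{k\ge2}|M_k|C_k^2 .$$

By Eqs. (13) and (18), the sum on the right is $O(\varepsilon^2S\sqrt\delta)=o(\sqrt\delta)$ and the maximum is $O(\varepsilon\sqrt S)=o(1)$. This part of $\mathcal V_4$ therefore contributes $o(\sqrt\delta)+o(1)\mathcal E(F)$.

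**Quartic term.** Set $\tilde Y_1=0$. For $k\ge2$, set $\tilde Y_k=Y_k$ if $Y_k^2\le k^{1/4}C_k$, and $\tilde Y_k=0$ otherwise. Define $\hat y=y-\tilde Y$. Because $\tilde Y_k(Y_k-\tilde Y_k)=0$,

$$|y|^2-R^2=|\hat y|^2+Z,\qquad Z=|\tilde Y|^2-R^2+2\tilde Y\cdot X .$$

Gaussian tails make the discarded coordinates summable in $k$. With Eq. (13), this gives

$$\begin{gathered}\mathbb E|Y_\perp-\tilde Y|^4\lesssim\max_{k\ge2}C_k^2\lesssim S,\qquad\mathbb E(|\tilde Y|^2-R^2)^2\lesssim S,\\ \mathbb E\|\tilde Y\|_4^4\le3\sum_\mu\Big(\sum_{k\ge2}(v_k^\mu)^2C_k\Big)^2\le3\sum_{k\ge2}C_k^2\lesssim S .\end{gathered}$$

The first of these bounds and Eq. (B2) give the stated estimate on $\mathbb E|\hat y_\perp|^2$. The truncation also ensures the pointwise bound

$$(\tilde Y\cdot X)^2\le\sum_{k\ge2}k^{1/4}C_k^3\;\sum_kX_k^2/C_k^2\lesssim S^{3/2}\sum_kX_k^2/C_k^2 .$$

Consequently,

$$\frac1N\,\mathbb E\big(Z^2+\|\tilde Y\|_4^4\big)\lesssim\frac{S+S^{3/2}\mathcal E(F)}N=o(\varepsilon)+o(1)\mathcal E(F).$$

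For $0<t<1/5$, the triangle and Young inequalities, together with $q(\hat y)\ge|\hat y|^4$, imply

$$3(|y|^2-R^2)^2-2\|y\|_4^4\ge(1-5t)\,q(\hat y)-O(t^{-3})\big(Z^2+\|\tilde Y\|_4^4\big).$$

Let $t\to0$ sufficiently slowly and insert these estimates in Eq. (B1). The terms $o(1)\mathcal E(F)$ are absorbed by Eq. (19), and Eq. (20) follows. ∎

## Appendix C: Trial states

Completing the square gives

$$W\Psi_\theta\propto e^{-\sum_ky_k^2/4K_k}\prod_ie^{(\eta_i+\theta U_{i1})\sigma_i/2}.$$

At fixed $y$ this is a product state. Since $0\le t^2/2-\log\cosh t\le t^4/12$, the unnormalized density of $y$ is a $\theta$-independent constant times

$$e^{\theta^2/2\omega_1}\,\gamma_\theta(y)\,e^{-D(y)},\qquad0\le D\lesssim(|y|+|\theta|)^4/N .$$

Here $\gamma_\theta$ is $\gamma$ shifted by $C_1\theta$ in the coordinate $y_1$. Under $\gamma_\theta$, $|y|^2=o(N^{1/2})$ in every fixed $L^j$ norm. The density relative to $\gamma_\theta$ is therefore bounded and tends to one in every such norm. This proves the first line of Eq. (21), because $\langle\Psi_\theta|\Psi_{\theta'}\rangle=\|\Psi_{\bar\theta}\|^2$.

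Consider the diagonal element of Eq. (14). The Bloch angle of spin $i$ is $\arctan\sinh(\eta_i+\theta U_{i1})$. It differs from $\vartheta_i$ by

$$\theta U_{i1}+O(|\eta_i|^3+|\theta U_{i1}|^3),$$

and $\langle n_i\rangle_y$ is the squared sine of half this difference. Use $|\eta_i|\le\sqrt{2\alpha}\,|y|$, $\sum_iU_{i1}^2=1$ and the last bound in Eq. (12). The first term of Eq. (14) then averages to $\Gamma\theta^2/2+o(\sqrt\delta)$. By Eq. (16), $\mathcal R$ contributes $o(\varepsilon)$.

For the potential, the following estimates hold in every fixed $L^j(\gamma_\theta)$ norm:

$$\begin{gathered}y_1=O(N^{1/6}),\qquad|y_\perp|^2-R^2=O(\sqrt S),\qquad\|y_\perp\|_4=O(S^{1/4}),\\ \sum_{k\ge2}M_k(y_k^2-C_k)=O(\varepsilon\sqrt{\delta S}).\end{gathered}$$

Inserting them in Eq. (17) gives

$$\mathcal V=\frac{M_1}2y_1^2+\frac{\Gamma g}{8N}y_1^4+o(\sqrt\delta)\quad\text{in }L^2(\gamma_\theta).$$

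The two displayed terms are $O(\varepsilon)$ in this norm, so the density factor changes their mean by $o(\sqrt\delta)$. This proves Eq. (21) for $\theta=\theta'$.

For $\theta\ne\theta'$, operators diagonal in $\sigma^z$ have the same matrix element as in $\Psi_{\bar\theta}$. Summing over the two values of spin $i$ gives

$$\langle\Psi_\theta|\sigma_i^x|\Psi_{\theta'}\rangle=\cosh\!\big[(\theta-\theta')U_{i1}/2\big]\,\langle\Psi_{\bar\theta}|\sigma^x_i|\Psi_{\bar\theta}\rangle .$$

The normalized expectation of $\sigma_i^x$ in $\Psi_{\bar\theta}$ is $e^{\kappa_i/2}\langle\operatorname{sech}(\eta_i+\bar\theta U_{i1})\rangle=1+o(1)$, uniformly in $i$. The energy ratio therefore changes by $-\Gamma(\theta-\theta')^2/8+o(\sqrt\delta)$. Since $\bar\theta^2/2-(\theta-\theta')^2/8=\theta\theta'/2$, Eq. (21) follows. ∎

## Appendix D: Linear ramp

**Adiabatic estimate.** We use the usual integration-by-parts argument [20], with form bounds in place of operator norms. Primes here denote $\Gamma$-derivatives. Let $\psi$ be the real ground state, $\Pi$ its projector, $\mathsf R$ the reduced resolvent, and $V=H'-E_0'$.

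Concavity of $E_0$, Eq. (6) and $H(\Gamma\pm\rho)\ge E_0(\Gamma\pm\rho)$ imply $\pm\rho V\le H-E_0+O(\Delta)$. With $G=(H-E_0+\Delta)^{-1/2}$, we therefore have

$$\|GVG\|\lesssim1/\rho,\qquad\|G\|=\Delta^{-1/2},\qquad\|G^{-1}\mathsf RG^{-1}\|\le2,\qquad\|G^{-1}\Pi\|=\Delta^{1/2}.$$

The derivatives are

$$\psi'=-\mathsf RV\psi,\qquad\mathsf R'=-\mathsf RV\mathsf R+\mathsf R^2V\Pi+\Pi V\mathsf R^2 .$$

The scalar $V'$ drops out because $\mathsf R\psi=0$. Inserting $G^{-1}G$ on both sides of each $V$ gives

$$\|\mathsf R\psi'\|\lesssim\frac1{\Delta\rho},\qquad\|(\mathsf R\psi')'\|\lesssim\frac1{\Delta\rho^2}.$$

The vector $\psi+i\dot\Gamma\,\mathsf R\psi'$ solves the Schrödinger equation for $H-E_0$ up to a residual of norm $\dot\Gamma^2\|(\mathsf R\psi')'\|$. Integrating over time gives Eq. (7).

**Convergence in the window.** Pass to a subsequence on which $g$ converges. By the proof of Theorem 1, $\mathcal P^\dagger$ maps each eigenfunction of $h(s)$ to the corresponding eigenstate of $h_N(s)$, with vanishing error. Since $\mathcal P^\dagger$ is a contraction, for every fixed $\psi\in L^2(\mathbb R)$, $s$ and $t$,

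$$\big\|e^{-ith_N(s)}\mathcal P^\dagger\psi-\mathcal P^\dagger e^{-ith(s)}\psi\big\|\to0 .$$

The dynamics therefore converge for every piecewise constant schedule.

The operator $h_N(s)$ is affine in $s$, and its lower bounds at $s\pm1$ imply $\pm\partial_sh_N\le h_N(s)+\mathrm{const}$ for bounded $s$. Start from the ground state at a fixed $s_1$. By Grönwall's inequality, the energy stays bounded both along the linear ramp and along any staircase approximation to it. By Cauchy-Schwarz, the overlap of these two evolved states changes at a rate bounded by a constant times the step size, uniformly in $N$. The same holds for $h(s)$.

Letting the step size vanish proves convergence for the linear ramp from $s_1$ to $s_f$. In the rescaled time $\varepsilon t$, the choice $T=\tau N$ gives $\dot s=-1/\tau$. The same form comparison shows that the limit is continuous in $g$.

By Eq. (8), starting at $s_1$ instead of $\Gamma_0$ changes the state by $O(\tau^{-1}s_1^{-1/6})$. Hence the limit $s_1\to\infty$ exists, which proves part 2 of Theorem 3.

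**Small $\tau$.** For $s\ge1$, rescaling $x$ shows that the gap and the ground-state energy of $h(s)$ are both of order $\sqrt s$. Equation (7), applied to $h(s)$ with $\rho=s/2$, shows that at $s_1=L\tau^{-2/3}$ the state is within $O(L^{-3/2})$ of the ground state.

Evolve that ground state onward from $s_1$. Its energy decreases as $s$ decreases, and the potential stays above $-s_f^2/2$. Thus $\|\partial_x\psi\|\lesssim s_1^{1/4}$. Since $\frac{d}{dt}\|x\psi\|\le2\|\partial_x\psi\|$, the final state satisfies

$$\|x\psi\|\lesssim s_1^{-1/4}+\tau s_1^{5/4}.$$

For fixed $L$ the right-hand side is $O(\tau^{1/6})$. The state thus concentrates at $x=0$, and its overlap with the ground state at $s_f$ tends to zero, uniformly in $g\in[1,3]$. Taking $\tau\to0$ and then $L\to\infty$ proves part 3. ∎
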